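\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\rm(\arabic*),leftmargin=*}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[The complement problem]{The complement problem in every degree, and the complements of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field and for all $d,n\ge3$, we construct non-isomorphic irreducible hypersurfaces of degree $d$ in $\PP^n$ with isomorphic complements. This removes both restrictions in a theorem of Blanc, Poloni and Van Santen, and settles the open case of cubic surfaces. In characteristic zero, we determine all irreducible cubic surfaces that are not determined by their complement. There are exactly five, forming one triple and one pair, and no two normal ones share a complement. For every other pair $(d,n)$ with $d,n\ge3$, again in characteristic zero, we find infinitely many hypersurfaces with a single singular point and the same complement.
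\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a form $f\in\kk[x_0,\dots,x_n]$ of degree $d$ over a field $\kk$, write $V(f)\subseteq\PP^n$ for its zero locus and $\PP^n_f$ for the complement. Suppose that $f,g$ are irreducible and that $\PP^n_f\simeq\PP^n_g$. The complement problem consists of two questions.
\begin{enumerate}
\item Are $V(f)$ and $V(g)$ projectively equivalent?
\item Are they at least isomorphic?
\end{enumerate}

For plane curves, the first counterexamples are due to Blanc \cite{Bl}. Hemmig \cite{He} showed that, over an algebraically closed field, their least degree is $8$.

Higher dimensions were studied by Blanc, Poloni and Van Santen \cite{BPV}. Over an algebraically closed field, they answer both questions positively for $d\le2$. Their main theorem answers the second question negatively for $d,n\ge3$, provided that $\operatorname{char}\kk\nmid d$ and $(d,n)\ne(3,3)$. All their examples are non-normal on at least one side, and are cones. For cubic surfaces, they show that $V(f)$ and $V(g)$ are piecewise isomorphic, and that cones over smooth cubic curves are determined by their complements. They ask whether $x^2y+z^3$ and $x^2y+z^3+xw^2$ define isomorphic open subsets of $\PP^3$.

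We first remove both restrictions from their theorem.

\begin{maintheorem}\label{A}
For every field $\kk$ and all integers $d,n\ge3$, there are geometrically irreducible hypersurfaces $H,H'\subseteq\PP^n_\kk$ of degree $d$ whose complements are isomorphic over $\kk$, and which are not isomorphic even over $\overline\kk$.
\end{maintheorem}

The proof is in \S\ref{apart}. Thus, for $n\ge3$ and $\kk$ algebraically closed, the complement problem has a positive answer exactly when $d\le2$. For cubic surfaces in characteristic zero we can list all counterexamples.

\begin{maintheorem}\label{B}
Let $\kk$ be algebraically closed of characteristic zero. Two irreducible cubic surfaces in $\PP^3_\kk$ have isomorphic complements if and only if they are projectively equivalent, or both are projectively equivalent to members of the same one of the following two lists:
\begin{align}
&x^2y+z^3,\qquad x^2y+z^3+xzw,\qquad x^2y+z^3+xw^2;\tag{I}\\
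&x^2y+z^2w,\qquad x^2y+z^2w+xw^2.\tag{II}
\end{align}
In particular, normal cubic surfaces with isomorphic complements are projectively equivalent.
\end{maintheorem}

The proof is completed in \S\ref{same}. List (I) consists of the cone over the cuspidal cubic, Cayley's ruled cubic and the cubic with an $E_6$ point, so the question of \cite{BPV} has a positive answer. List (II) consists of the general ruled cubic and the cubic with a $D_5$ point.

The finiteness in Theorem~\ref{B}, and its conclusion for normal surfaces, fail for all other $d,n\ge3$.

\begin{maintheorem}\label{C}
Let $\kk$ be algebraically closed of characteristic zero, and let $d,n\ge3$ with $(d,n)\ne(3,3)$. There are infinitely many pairwise non-isomorphic hypersurfaces of degree $d$ in $\PP^n_\kk$, each with exactly one singular point, whose complements are all isomorphic.
\end{maintheorem}

This is also proved in \S\ref{apart}. We do not know whether smooth hypersurfaces can give counterexamples when $n\ge4$.

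Our isomorphisms come from two known ideas. The first is to lift automorphisms of Jacobian one modulo a power of a variable \cite{EMV}, as has been done for Koras--Russell threefolds \cite{MJ,DMP}. Here the lifts must respect a grading. The second is the Danilov--Gizatullin theorem, in the form of Dubouloz and Finston \cite[Theorem~2.3]{DF}, of which Proposition~\ref{ruled} is an explicit instance valid over any field.

Most complements of cubic surfaces are separated by homology and periods, in the spirit of Allcock, Carlson and Toledo \cite{ACT}. For two remaining pairs we use the compactly supported cohomology of spaces of formal loops, which are contact loci in the sense of \cite{BFLN}. A general loop cohomology of smooth affine varieties has been introduced by Budur \cite{Bu}. We prove directly the little that we need. Related threefolds were separated by symplectic methods in \cite[Theorem~1.1]{CM}.

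\section{Passing to the level set $f=1$}

For a form $f$ of degree $d$, put $A_f=\kk[x_0,\dots,x_n]/(f-1)$ and $X_f=\operatorname{Spec}A_f$. The word \emph{graded} refers to the $\Z/d\Z$-grading in which all variables have degree $1$. The two lemmas of this section are variants of results in \cite[\S2]{BPV}.

\begin{lemma}\label{descend}
A graded isomorphism $A_f\simeq A_g$ induces isomorphisms $\PP^m_f\simeq\PP^m_g$ for all $m\ge n$.
\end{lemma}
\begin{proof}
The coordinate ring of $\PP^m_f$ is the degree zero part of the graded ring $A_f[x_{n+1},\dots,x_m]$.
\end{proof}

If $f$ is a complex cubic form in four variables, let $\sigma$ be the automorphism of $X_f$ given by multiplication by $\zeta=e^{2\pi i/3}$. Let $\omega_f=dx_0\wedge\dots\wedge dx_3/df$ be the volume form of $X_f$.

\begin{lemma}\label{lift}
Let $f,g$ be irreducible complex cubic forms with $\PP^3_f\simeq\PP^3_g$. There is a $\Gm$-equivariant isomorphism $\Phi\colon\A^4_f\to\A^4_g$ with constant Jacobian and $g\circ\Phi=f$. It restricts to an isomorphism $X_f\to X_g$ that commutes with $\sigma$ and pulls $\omega_g$ back to a constant multiple of $\omega_f$.
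\end{lemma}
\begin{proof}
The canonical bundle of $\PP^3_f$ is $\OO(-4)\simeq\OO(-1)$, and the complement of its zero section is $\A^4_f$. This gives an equivariant isomorphism $\Phi$. The function $g\circ\Phi$ and the Jacobian are units on $\A^4_f$, homogeneous of degrees $3$ and $0$. They are therefore a constant multiple of $f$ and a constant. It remains to rescale $\Phi$.
\end{proof}

\section{Counterexamples in all degrees and dimensions}

\subsection{Construction of the isomorphisms}

Let $d\ge3$ and $R=\kk[x,z_1,\dots,z_m]$. Call two elements $F,G\in R$ of degree $0$ modulo $d$ \emph{equivalent} if a graded $\kk[x]$-automorphism of $R$ maps the ideal $I_F=(x^{d-1},F-1)$ onto $I_G$.

If $F$ is a form of degree $d$ and $f=x^{d-1}y+F$, then $A_f$ is the $R$-subalgebra of $R[x^{-1}]$ generated by $x^{1-d}I_F$. Equivalent forms $F,G$ therefore give a graded isomorphism
\begin{equation}\label{modif}
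A_{x^{d-1}y+F}\simeq A_{x^{d-1}y+G}.
\end{equation}

A \emph{shear field} of degree $r$ is a derivation $\ell^r\partial_v$, where $v\in\kk^m$ and $\ell$ is a linear form in $z_1,\dots,z_m$ with $\ell(v)=0$.

\begin{lemma}\label{shear}
Let $F\in R$ have degree $0$ modulo $d$, with $c=F|_{x=0}\ne0$, and let $j\ge1$. Let $\xi$ be a sum of shear fields of degrees congruent to $1-j$ modulo $d$, and suppose that $\xi(c)=qc$ for a polynomial $q$. Then $F$ is equivalent to some $G$ with $G\equiv F+x^jq \pmod{x^{j+1}}$. If $j=d-2$, then $F$ is equivalent to $F+x^jq$.
\end{lemma}
\begin{proof}
Each summand $\ell^r\partial_v$ gives a graded automorphism $z\mapsto z+x^j\ell^rv$. Their composition $\alpha$ satisfies $\alpha(F)\equiv F+x^jqc\pmod{x^{j+1}}$. Put
\[
G=1+(1-x^jq)(\alpha(F)-1).
\]
Then $G$ has degree $0$ modulo $d$, and $G\equiv F+x^jq\pmod{x^{j+1}}$. As $1-x^jq$ is a unit modulo $x^{d-1}$, we have $\alpha(I_F)=I_G$. Finally, $I_G$ only depends on $G$ modulo $x^{d-1}$.
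\end{proof}

\begin{proposition}\label{cubics}
Over any field, there is a graded isomorphism $A_{x^2y+c}\simeq A_{x^2y+c+xq}$ for
\[
(c,q)=(z^3,\ 3z^2+9zw+9w^2)\quad\text{and}\quad(c,q)=(z^2w,\ -z^2+3zw+5w^2).
\]
\end{proposition}
\begin{proof}
In both cases $\xi(c)=qc$ for
\begin{align*}
\xi&=(z+w)^3(\partial_z-\partial_w)-w^3\partial_z+z^3\partial_w\\
&=z(z^2+3zw+3w^2)\partial_z-w(3z^2+3zw+w^2)\partial_w.
\end{align*}
Apply Lemma~\ref{shear} with $d=3$ and $j=1$, and then \eqref{modif}.
\end{proof}

In characteristic zero and for $m\ge2$, every homogeneous polynomial vector field of divergence zero is a sum of shear fields of the same degree (compare \cite{An,EMV}). Indeed, the fields of a given degree and divergence zero form an irreducible $\mathrm{SL}_m$-module, and the shear fields span a non-zero submodule.

\begin{proposition}\label{cone}
Let $\operatorname{char}\kk=0$, let $c\in\kk[z_1,\dots,z_{m-1}]$ be a non-zero form of degree $d$, and let $G\in R$ be any form of degree $d-1$. There is a graded isomorphism $A_{x^{d-1}y+c+xG}\simeq A_{x^{d-1}y+c}$.
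\end{proposition}
\begin{proof}
Suppose that $F$ has degree $0$ modulo $d$ and that $F\equiv c-x^jq\pmod{x^{j+1}}$, with $j\ge1$ and $q\in\kk[z_1,\dots,z_m]$. By integrating with respect to $z_m$, choose $B$ of degree $1-j$ modulo $d$ such that
\[
\xi=\frac qd\sum_{i<m}z_i\partial_{z_i}+B\,\partial_{z_m}
\]
has divergence zero. Then $\xi(c)=qc$. By Lemma~\ref{shear}, $F$ is equivalent to an element congruent to $c$ modulo $x^{j+1}$. Starting with $F=c+xG$, apply this for $j=1,\dots,d-2$.
\end{proof}

\begin{proposition}\label{ruled}
Let $\kk$ be any field and $e=d-1$. Let $a\in\kk[x,z]$ be a form of degree $e$ with $a(1,0)=a(0,1)=1$, and let $f=ay+xz^{e-1}w$. Up to graded isomorphism, $A_f$ does not depend on $a$.
\end{proposition}
\begin{proof}
Write $a=z^e+x\alpha(x,z)$, so that $\alpha(1,0)=1$. Choose $P\in\kk[T]$ with $P(T)\alpha(1,T)\equiv1\pmod{T^{e-1}}$. In the domain $A_f$, put $u=z^{e-1}w+\alpha y$. Then $xu+z^ey=1$.

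In the subring $C=\kk[x,y,z,u]$, we have $xu\equiv1$ modulo $z^{e-1}$. So $\alpha$ is invertible modulo $z^{e-1}$, with inverse $u^{e-1}P(zu)$. The ideals $(z^{e-1},u-\alpha y)$ and $(z^{e-1},y-u^eP(zu))$ of $C$ are therefore equal. Setting
\[
v=\frac{y-u^eP(zu)}{z^{e-1}},\qquad x'=x+z^eu^{e-1}P(zu),
\]
we get $A_f=C[w]=C[v]=\kk[x',z,u,v]$ and $x'u+z^{2e-1}v=1$. This irreducible relation generates all relations, since $\dim A_f=3$. The elements $x',z,u,v$ have degrees $1,1,-1,3$ modulo $d$, whatever $a$ is.
\end{proof}

\subsection{Telling the hypersurfaces apart}\label{apart}

\begin{proof}[Proof of Theorem~\ref{A}]
We use forms in four of the $n+1$ variables, together with Lemma~\ref{descend}. Each form has degree one in $y$, with coprime coefficients, and so is geometrically irreducible.

Let $d=3$. Take the first pair $(c,q)$ of Proposition~\ref{cubics} if $\operatorname{char}\kk\ne3$, and the second otherwise. The hypersurface $V(x^2y+c)$ is singular along $x=z=0$. A singular point of $V(x^2y+c+xq)$ satisfies $x=c_z=c_w=q=0$, which forces $x=z=w=0$. The two singular loci have different dimensions.

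Let $d\ge4$, so that $e\ge3$, and take $f$ as in Proposition~\ref{ruled}. The singular locus of $V(f)$ is $x=z=0$. The points of multiplicity exactly $e$ are those singular points whose coordinates $(y_0,w_0)$ are not both zero. The tangent cone at such a point is $y_0a+w_0xz^{e-1}=0$. For $a=(x+z)^e$, one of these cones is an $e$-fold hyperplane.

Now take $a=x^e+\epsilon x^{e-1}z+z^e$, with $\epsilon=1$ if $e=0$ in $\kk$ and $\epsilon=0$ otherwise. The form $xz^{e-1}$ is not an $e$-th power. An identity $a+\lambda xz^{e-1}=(x+\mu z)^e$ over $\overline\kk$ would give $\mu^e=1$ and $e\mu=\epsilon$, which is impossible. So none of the tangent cones is an $e$-fold hyperplane, and the two hypersurfaces are not isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose first that $(d,n)\ne(3,4)$. Put $z=(z_1,\dots,z_{n-2})$ and $c=\sum z_i^d$, and consider the forms
\[
f_G=x^{d-1}y+c(z)+xG(x,z,w),\qquad \deg G=d-1,\quad G(0,0,1)\ne0.
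\]
Their complements are all isomorphic, by Proposition~\ref{cone}. The only singular point $p$ of $H=V(f_G)$ is $x=z=w=0$, and its tangent cone is $x^{d-1}=0$.

The group $\Pic H$ is infinite cyclic. For $n\ge4$ this is the Grothendieck--Lefschetz theorem. For $n=3$ it holds because $H$ is normal and the complement of the line $x=z=0$ in $H$ is $\A^2$. Hence $\OO_H(1)$ is the only ample class of top self-intersection $d$. So $V(f_G)\simeq V(f_{G'})$ implies $f_{G'}=f_G\circ\gamma$ for a linear substitution $\gamma$.

Such a $\gamma$ preserves $p$ and its tangent cone. It therefore sends $x$ to a multiple $\lambda x$, and sends $z_i$ and $w$ to linear forms in $x,z,w$. It sends $y$ to $\lambda^{1-d}y$ plus a linear form in $x,z,w$. Modulo $x$ it preserves $c$, which leaves finitely many possibilities for the images of the $z_i$ modulo $x$. Thus $\gamma$ depends on at most $1+(n-2)+n+n=3n-1$ parameters, and each isomorphism class of forms $G$ lies in a subvariety of dimension at most $3n-1$.

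The forms $G$ fill an open subset of a vector space of dimension $\binom{d+n-2}{n-1}$. This exceeds $3n-1$ when $d\ge4$, and when $d=3$ and $n\ge5$. So there are infinitely many classes.

Now let $(d,n)=(3,4)$. Put $c=z_1z_2z_3+z_1^3+z_2^3$, $q=2z_3^2-9z_1z_2$ and
\[
\eta=z_3\bigl(z_1z_3\partial_{z_1}-3z_1^2\partial_{z_2}+(9z_1z_2-z_3^2)\partial_{z_3}\bigr).
\]
Then $\eta(c)=0$ and $\operatorname{div}\eta=-q$. The field $\xi=5\eta+q\sum z_i\partial_{z_i}$ has divergence zero, and $\xi(c)=3qc$. By Lemma~\ref{shear}, the forms
\[
f_\lambda=x^2y+c+x(z_1^2+\lambda q),\qquad\lambda\in\kk^*,
\]
have isomorphic complements. Each $V(f_\lambda)$ is singular only at $x=z_1=z_2=z_3=0$.

As above, isomorphisms between these hypersurfaces are linear, and preserve the singular point, the hyperplane $x=0$ and the nodal cubic $c=0$. So $V(f_\lambda)$ determines the class of $z_1^2+\lambda q$ in the projective space of quadratic forms modulo the partial derivatives of $c$, up to the finite group of projective automorphisms of the nodal cubic. These derivatives are $z_2z_3+3z_1^2$, $z_1z_3+3z_2^2$ and $z_1z_2$, so distinct values of $\lambda$ give distinct classes. Each isomorphism class thus contains only finitely many $V(f_\lambda)$.
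\end{proof}

\section{Invariants of complements of cubic surfaces}

From now on $\kk=\C$, and $f$ is an irreducible cubic form in four variables. An \emph{invariant} is something that depends only on the isomorphism class of $\PP^3_f$.

\subsection{Normal forms}

\begin{lemma}\label{forms}
The surface $V(f)$ is smooth, or a cone over a smooth or nodal plane cubic, or projectively equivalent to $V(yu+c)$, where $u,c\in\C[x,z,w]$ are of one of the following types.
\begin{enumerate}
\item \emph{Type $[m_1,\dots,m_r]$.} Here $u=xz-w^2$, and the sextic $b=c(s^2,t^2,st)$ has roots of multiplicities $m_1,\dots,m_r$. The surface is determined by the divisor of $b$ on $\PP^1$. Its singularities are one $A_1$ point, and one $A_{m_i-1}$ point for each $m_i\ge2$.
\item \emph{Types $A_2$, $2A_2$, $3A_2$.} Here $u=xz$ and $c=c_1(x,w)+c_2(z,w)-w^3$, with $c_1,c_2$ monic of degree $3$ in $w$. Respectively two, one or none of the $c_i$ are squarefree, and the others equal $w^3$. The surface is determined by the configurations on $\PP^1$ formed by $[0:1]$ and the three roots of each squarefree $c_i$.
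\item \emph{Types $A_3$, $A_4$, $A_5$.} Here $u=xz$ and $c=x(w^2+x^2)+c_2$, where $c_2$ is respectively $z(w^2+\lambda z^2)$ with $\lambda\ne0$, or $z^2w$, or $z^3$. There is one singular point, of the indicated type. The values $\lambda$ and $\lambda^{-1}$ give equivalent surfaces.
\item \emph{Type $D_4$.} Here $u=x^2$ and $c=z^3+w^3+\epsilon xzw$ with $\epsilon\in\{0,1\}$.
\item \emph{Types} (I) \emph{and} (II)\emph{.} These are the forms of Theorem~\ref{B}, with $u=x^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
This rearranges the classification of Bruce and Wall \cite{BW}, to which we refer for the singularities. The non-normal surfaces are the nodal cone and three of the surfaces in (I) and (II); see also \cite[\S5.2]{BPV}. A normal singular surface that is not a cone has a double point. Its equation is then $yu+c$, where $c$ matters only modulo $u$. If $u$ has rank $3$ we get (1), so suppose that there is no $A_1$ point.

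If $u=xz$, a root of multiplicity exactly $2$ of $c(x,0,w)$ or $c(0,z,w)$ other than $[0:1]$ would give an $A_1$ point. By normality, $[0:1]$ is not a multiple root of both. Scalings and substitutions $w\mapsto w+\mu x+\mu'z$ now give (2) or (3).

If $u=x^2$, write $c=c_0(z,w)+xq(z,w)$, where $c_0$ is $z^3+w^3$, $z^2w$ or $z^3$. Reducing $q$ modulo the partial derivatives of $c_0$, and changing coordinates, gives (4) or (5).
\end{proof}

\subsection{Homology and Hodge structure}

Let $f=yu+c$ be as in Lemma~\ref{forms}, and $X=X_f$. In $\A^3$, put
\[
W=\{u\ne0\},\qquad Q=\{u=0\}\setminus\{0\},\qquad\Gamma=\{u=0,\ c=1\}_{\mathrm{red}}.
\]
Then $X$ is the disjoint union of $W$ and the divisor $\Gamma\times\A^1$. The curve $\Gamma$ is an \'etale triple cover of $V(u)\setminus V(c)\subseteq\PP^2$, with group $\langle\sigma\rangle$. As $\chi(W)=0$, we get
\begin{equation}\label{euler}
\chi(\PP^3_f)=\chi(V(u)\setminus V(c)).
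\end{equation}

Let $\nu$ be the number of irreducible components of $\Gamma$. We use integer coefficients. The sequence of compactly supported cohomology and Poincar\'e duality give an exact sequence
\begin{equation}\label{les}
H_3(W)\to H^3_c(X)\to H^1_c(\Gamma)\xrightarrow{\delta}H_2(W)\to H_2(X)\to\Z^\nu\to H_1(W).
\end{equation}

\begin{lemma}\label{H2}
We have $H_3(W)=0$, and $H_2(W)=0,\ \Z,\ \Z/2$ when $u$ has rank $1,2,3$ respectively. Moreover:
\begin{enumerate}
\item if $u$ has rank $1$, then $H_2(X)\simeq\Z^{\nu-1}$;
\item if $u$ has rank $2$, then $H_2(X)$ has rank at least $\nu-2$;
\item in type $[m_1,\dots,m_r]$, the group $H_2(X)$ is $0$, $\Z/2$, $\Z^2$ or $\Z^2\oplus\Z/2$ according as $m=\gcd(m_i)$ is $1$, $2$, $3$ or $6$.
\end{enumerate}
\end{lemma}
\begin{proof}
In ranks $1$ and $2$, $W$ is $\Gm\times\A^2$ and $\Gm^2\times\A^1$. The last map of \eqref{les} is non-zero, since $u$ has non-zero winding number along a meridian of $\Gamma\times\A^1$. This proves (1) and (2).

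In rank $3$, $Q=(\C^2\setminus0)/\pm1$ is homotopy equivalent to $\mathbb{RP}^3$. The Gysin sequence of $Q\subseteq\C^3\setminus0$ gives $H_1(W)=\Z$, $H_3(W)=0$ and $H_2(W)\simeq H_1(Q)=\Z/2$. The projection $X\to\C^3\setminus0$ is transverse to $Q$, so $\delta$ is identified with $H_1(\Gamma)\to H_1(Q)$. It vanishes exactly when the double cover $\{b=1\}\to\Gamma$ is trivial.

Write $b=b_0^m$. The components of $\{b=1\}$ are level sets of $b_0$, and $-1$ multiplies $b_0$ by $(-1)^{6/m}$. So $\delta=0$ exactly when $m$ is even. Finally, $\nu=3$ if $3\mid m$, and $\nu=1$ otherwise.
\end{proof}

Let $\tilde\Gamma$ be the smooth projective model of $\Gamma$, possibly disconnected. For a $\Z[\sigma]$-module $M$, let $M^-$ be the kernel of $1+\sigma+\sigma^2$. Put
\[
L=H^1_c(\Gamma)/H^1_c(\Gamma)^\sigma.
\]
The components of $\tilde\Gamma/\sigma$ are rational, so $H^1(\tilde\Gamma)^\sigma=0$. The weight one quotient of $L$ is therefore $H^1(\tilde\Gamma)$.

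\begin{lemma}\label{hodge}
Restriction gives an isomorphism $H^3_c(X)^-\simeq H^1_c(\Gamma)^-$. The integral mixed Hodge structure $L$ with its $\sigma$-action is an invariant, and hence so is the total genus of $\tilde\Gamma$. For two forms in which $u$ has rank at least $2$, the resulting isomorphism of the Jacobians $J(\tilde\Gamma)$ respects the principal polarisations.
\end{lemma}
\begin{proof}
The action of $\sigma$ on $W$ extends to an action of $\Gm$, so it is trivial on $H_2(W)$. This group has no $3$-torsion, so $\delta$ kills $H^1_c(\Gamma)^-$. With \eqref{les}, this gives the first assertion. The isomorphism respects mixed Hodge structures up to a Tate twist.

As $\sigma$ acts freely on $\Gamma$, the groups $H^*_c(\Gamma)$ are computed by a complex $C^0\to C^1\to C^2$ of free $\Z[\sigma]$-modules. Also $H^0_c(\Gamma)=0$. In Tate cohomology of $\langle\sigma\rangle$ we get
\[
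\hat H^1(H^1_c(\Gamma))\simeq\hat H^{-1}(H^2_c(\Gamma))=0,
\]
because $H^2_c(\Gamma)$ is a permutation module. So $1-\sigma\colon L\to H^1_c(\Gamma)^-$ is an isomorphism, and $L$ is an invariant by Lemma~\ref{lift}.

On $H^1(\tilde\Gamma)$, the map $1-\sigma$ multiplies the cup product by $3$. It remains to show, when $u$ has rank at least $2$, that the cup product on $H^3_c(X)$ is pulled back from $H^1(\tilde\Gamma)$, up to a fixed sign. Blow up points at infinity in $\PP^3\supseteq\A^3$ until the closures of the components $\Gamma_i$ are smooth and do not meet at infinity. Then blow up these closures one after the other, to obtain a smooth projective threefold $P$.

Near a point of $\Gamma$, the function $1-c$ and the local factors of $u$ are part of a coordinate system, and $X$ is given by $yu=1-c$. Hence $X$ is open in $P$, and $\Gamma_i\times\A^1$ is open in the corresponding exceptional divisor. By the blow-up formula \cite[\S3]{CG}, restriction to these divisors identifies $H^3(P)$ with $H^1(\tilde\Gamma)$, compatibly with cup products up to a fixed sign. Since $H^3_c(X)\to H^3(P)$ preserves cup products, the result follows.
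\end{proof}

A principally polarised abelian variety decomposes uniquely into indecomposable ones, and the Jacobian of a connected curve is indecomposable \cite[\S3]{CG}. So, when $u$ has rank at least $2$, the Jacobians of the non-rational components of $\tilde\Gamma$ are invariants, up to order.

\subsection{Periods of the volume form}

We have $\omega_f=\pm dx\wedge dz\wedge dw/u$. Suppose that $\Gamma$ is smooth and that $\omega_f=d\eta$. Suppose also that $\eta$ is regular on $W$ and has logarithmic poles along $\Gamma\times\A^1$, with residue a $1$-form $\vartheta$ on $\Gamma$. Represent $\beta\in H_3(X)=H^3_c(X)$ by a cycle transverse to $\Gamma\times\A^1$. Stokes' formula gives
\begin{equation}\label{stokes}
\int_\beta\omega_f=\pm2\pi i\int_{\bar\beta}\vartheta,
\end{equation}
where $\bar\beta\in H_1(\Gamma)=H^1_c(\Gamma)$ is the image of $\beta$ in \eqref{les}.

\begin{lemma}\label{nonexact}
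Let $h\in\C[s]$ be squarefree, and let $p\in\C[s]$ be non-zero with $\deg p<\deg h-1$. Then $p\,h^{-1/3}ds$ is not the differential of an element of $\C(s,h^{1/3})$.
\end{lemma}
\begin{proof}
After projecting to an eigenspace of the Galois group, a primitive would be $Rh^{-1/3}$ with $R\in\C(s)$ and $R'-Rh'/(3h)=p$. Comparing orders at the points of $\A^1$ shows that $R$ is a polynomial divisible by $h$. The left side then has degree $\deg R-1\ge\deg h-1$, a contradiction.
\end{proof}

\subsection{Formal loops}

In this subsection $\OO=\C[[t]]$. A \emph{cylinder} is the preimage $Z\subseteq t^{-N}\OO^4$ of a locally closed subset $Z^{(M)}$ of the vector space $t^{-N}\OO^4/t^M\OO^4$. The groups
\[
h^i(Z)=H_c^{i+8M}(Z^{(M)},\Q),\qquad i\in\Z,
\]
do not depend on the large integer $M$. Closed inclusions of cylinders give restriction maps and long exact sequences. If $Z^{(M)}\simeq\A^{4M-k}$, we call $Z$ a \emph{cell of codimension $k$}, where $k$ may be negative. For such a cell, $h^i(Z)=0$ unless $i=-2k$.

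We will use two standard facts. The vanishing of $h^i(Z)$ for all $i<i_0$ can be checked on the strata of a finite filtration by closed subcylinders. By the Leray spectral sequence, it can also be checked on the fibres of a morphism from $Z^{(M)}$ to a variety.

For $N\ge0$, put
\[
Z_N=Z_N(f)=\{\gamma\in t^{-N}\OO^4\mid f(\gamma)\in1+t\OO\}.
\]
Call $f$ \emph{deep} if, for arbitrarily negative $i$, there is an $N$ such that $h^i(Z_{N'})\to h^i(Z_N)$ is non-zero for all $N'\ge N$. The next proof follows the change of variables argument of motivic integration \cite{DL}.

\begin{lemma}\label{deepinv}
If $\PP^3_f\simeq\PP^3_g$, then $f$ is deep if and only if $g$ is deep.
\end{lemma}
\begin{proof}
Take $\Phi$ as in Lemma~\ref{lift}, with inverse $\Psi$. Their denominators are powers of $f$ and $g$, which take unit values on our loops. So $\Phi$ and $\Psi$ are inverse bijections between $\bigcup Z_N(f)$ and $\bigcup Z_N(g)$, and each maps every $Z_N$ into some $Z_{N'}$.

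Fix $Z'=Z_N(g)$ and $Z=\Psi(Z')\subseteq Z_{N'}(f)$. By Taylor's formula there is an integer $a\ge0$ with the following properties, for all large $M$. For $\gamma'\in Z'$, the matrix $J=D\Psi(\gamma')$ and its inverse have entries in $t^{-a}\OO$, and
\[
\Psi(\gamma'+h)\equiv\Psi(\gamma')+Jh\pmod{t^{2M-a}}\qquad\text{for }h\in t^M\OO^4.
\]
For $\gamma\in Z_{N'}(f)$, the class of $\Phi(\gamma)$ modulo $t^M$ is a polynomial function of the class of $\gamma$ modulo $t^{M+a}$. In particular $Z$ is a closed cylinder, and $\Phi$ induces a morphism $p\colon Z^{(M+a)}\to Z'^{(M)}$.

Take $M\ge2a$, and represent each point of $Z'^{(M)}$ by a Laurent polynomial $\gamma'$ of degree less than $M$. The fibre of $p$ over this point is
\[
\Psi(\gamma')+t^MJ\OO^4\pmod{t^{M+a}}.
\]
Since $\det J$ is a non-zero constant, $t^MJ\OO^4/t^{M+a}\OO^4$ has dimension $4a$. It is thus the image of a linear map of constant rank that depends regularly on $\gamma'$. So $p$ is a vector bundle of rank $4a$.

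The Thom isomorphism gives $h^i(Z)\simeq h^i(Z')$, compatibly with restriction to $\Psi(Z_{N_0}(g))$ and $Z_{N_0}(g)$ for $N_0\le N$. The two sequences $\Psi(Z_N(g))$ and $Z_N(f)$ are cofinal in each other, and the lemma follows.
\end{proof}

\begin{proposition}\label{deep}
\leavevmode
\begin{enumerate}
\item The form $x^2y+z^2w$ is not deep.
\item Suppose that $V(f)$ has only singularities of type $A_k$, $k\ge1$, and at most one $A_1$ point. Then $f$ is deep if and only if there is an $A_1$ point.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Stratify $Z_N$ by $l=\min(\ord x,\ord z)$, which satisfies $2l\le N$. Fix the coefficients of $t^l$ in $x$ and $z$, and assume by symmetry that $\ord x=l$. Then $w\in t^{-N}\OO$ is arbitrary, and $y$ ranges over $(1-z^2w)/x^2+t^{1-2l}\OO$. This is a cell of codimension $(2l+2)-N+(1-2l)\le3$. So $h^i(Z_N)=0$ for all $i<-6$ and all $N$.

(2) \emph{Step 1: smooth points and $A_k$ points with $k\ge2$.} The fibres of $Z_0\to X_f$ are cells of codimension $4$. For $N\ge1$, the coefficient of $t^{-N}$ maps $Z_N\setminus Z_{N-1}$ to $\{f=0\}\setminus0$. With $m=3N$, the fibre over $p$ is $t^{-N}F_p$, where
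\[
F_p=\{\gamma\in p+t\OO^4\mid f(\gamma)\in t^m+t^{m+1}\OO\}.
\]
Multiplication by $t^{-N}$ lowers codimensions by $4N$. We cut $F_p$ into cells of codimension at most $4N+4$, using formal coordinates at $p$.

At a smooth point, $f$ is a coordinate and $F_p$ is a cell of codimension $m+4$. Over an $A_k$ point there are formal coordinates $a,b,s,r$ with $f=ab+s^{k+1}$. Stratify by $j=\min(\ord a,m)$.

For $j<m$, fix the leading coefficient of $a$. The condition says that $s^{k+1}\in t^{j+1}\OO$, and it prescribes $b$ modulo $t^{m+1-j}$. For $k\ge2$ this gives a cell of codimension
\[
(j+1)+\left\lceil\tfrac{j+1}{k+1}\right\rceil+(m+1-j)+1\le4N+3.
\]
For $j=m$, the condition is $s^{k+1}\in t^m+t^{m+1}\OO$. The stratum is empty, or a disjoint union of cells of codimension $m+m/(k+1)+3\le4N+3$.

If there is no $A_1$ point, it follows that $h^i(Z_N)=0$ for all $i<-8$ and all $N$. So $f$ is not deep.

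\emph{Step 2: isolating the $A_1$ point.} Now let $f=yu(v)+c(v)$, with $v=(x,z,w)$ and $u$ of rank $3$. Let $Y_N\subseteq Z_N$ be the closed subcylinder where $v\in t\OO^3$. We apply Step 1 to $Z_N\setminus Y_N$. The only new points are $p=(y_0,0)$.

The part of $F_p$ to be considered consists of the arcs $(y,t^jv')$ with $1\le j\le N$, $v'(0)\ne0$ and
\[
yu(v')+t^jc(v')\in t^{m-2j}+t^{m-2j+1}\OO.
\]
Fix $j$ and $v'(0)$, which must lie in $Q$. For $1\le l\le m-2j$, the coefficient of $t^l$ gives an affine equation in the $l$-th coefficient of $v'$, with non-zero linear part $y_0\,du_{v'(0)}$. We obtain a cell of codimension $1+3(j+1)+m-2j\le4N+4$.

Thus $h^i(Z_N\setminus Y_N)=0$ for $i<-8$, and restriction $h^i(Z_N)\to h^i(Y_N)$ is an isomorphism for $i<-9$.

\emph{Step 3: the contribution of the $A_1$ point.} On $Y_N$ we have $c(v)\in t\OO$, so the defining condition is $yu(v)\in1+t\OO$. Hence $Y_N$ is the disjoint union, over $2\le e\le N$, of the closed cylinders
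\[
Y^e=\{y\in t^{-e}\OO,\ v\in t\OO^3,\ u(v)\in t^e\OO,\ yu(v)\in1+t\OO\}.
\]
All restrictions $h^i(Y_{N'})\to h^i(Y_N)$ are therefore surjective. It suffices to show that $h^{-2j-4}(Y^{2j})\ne0$ for $j\ge2$.

Let $S_l\subseteq Y^{2j}$ be the stratum $\ord v=l$, where $1\le l\le j$. The leading coefficients of $y$ and $v$ map $S_l$ to $B_l$, where $B_l=\Gm\times Q$ for $l<j$ and $B_j\simeq W$. As in Step 2, this map is a tower of affine bundles. Its fibres are cells of codimension $(1-2j)+3(l+1)+(2j-2l)=l+4$. So
\[
h^i(S_l)\simeq H_c^{i+2l+8}(B_l,\Q).
\]
The lowest non-zero group $H^*_c(\Gm\times Q,\Q)$ is in degree $2$. By Lemma~\ref{H2} and duality, $H^*_c(W,\Q)$ vanishes below degree $5$. Therefore:
\begin{itemize}
\item $h^{-2j-4}(S_{j-1})\ne0$;
\item $h^i(S_l)=0$ for $l\le j-2$ and $i\le-2j-3$;
\item $h^i(S_j)=0$ for $i\le-2j-4$.
\end{itemize}
As $S_j$ is closed, the last point gives $h^{-2j-4}(Y^{2j})\simeq h^{-2j-4}(Y^{2j}\setminus S_j)$. As $S_{j-1}$ is closed in $Y^{2j}\setminus S_j$, the second point shows that this group surjects onto $h^{-2j-4}(S_{j-1})\ne0$.
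\end{proof}

\section{Classification of the complements of cubic surfaces}

We count smooth surfaces, cones over smooth cubics and cones over nodal cubics as three further types.

\subsection{The complement determines the type}

Recall that the Derksen invariant $\operatorname{DK}(A)$ of a complex algebra $A$ is the subalgebra generated by the kernels of its non-zero locally nilpotent derivations.

\begin{lemma}\label{derksen}
We have $\operatorname{DK}(A_f)=A_f$ in types $A_4$ and $[4,1,1]$, but not in type $D_4$. Moreover, $H_2(X_f)=0$ in type $A_4$.
\end{lemma}
\begin{proof}
Gupta \cite[Proposition~3.7]{Gu} proved the following. Let $A=\C[x,y,z,w]/(x^ry-F(x,z,w))$ with $r\ge2$ and $F(0,z,w)\ne0$. If $\operatorname{DK}(A)=A$, then $F(0,z,w)=a_0(z_1)+a_1(z_1)w_1$ in some coordinates $z_1,w_1$ of $\C[z,w]$. In type $D_4$ this is impossible, since the curve $z^3+w^3=1$ is not rational.

In type $A_4$, put $a=xy+zw$, so that $az+x(w^2+x^2)=1$. In the subring $C=\C[x,z,w,a]$ we have $az\equiv1\pmod x$, and hence $(x,a-zw)=(x,w-a^2)$. With $v=(w-a^2)/x$ we get $A_f=C[y]=C[v]=\C[x,z,a,v]$. Putting $b=z+xa^3+2x^2av$ gives
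\[
A_f\simeq\C[a,b,x,v]/(ab+x^3(v^2+1)-1).
\]
Each of these four variables is killed by a non-zero triangular derivation. Also, $\{a=0\}$ is an irreducible divisor with complement $\Gm\times\A^2$. So $H_2(X_f)=0$, by the argument of Lemma~\ref{H2}(1).

In type $[4,1,1]$ we may take $f=z(xy+w^2)+c'$ with $c'=x(w^2+x^2)$. Let $\partial$ be a non-zero nilpotent linear derivation of $\C[x,y,w]$ that kills $xy+w^2$. Then $(xy+w^2)\partial-\partial(c')\partial_z$ is locally nilpotent on $A_f$. The linear forms killed by the various $\partial$ are the tangent lines to the conic $xy+w^2=0$, and they span $\langle x,y,w\rangle$. Finally, $z$ is killed by $xz\,\partial_w-f_w\partial_y$.
\end{proof}

\begin{proposition}\label{type}
If $\PP^3_f\simeq\PP^3_g$, then $f$ and $g$ have the same type.
\end{proposition}
\begin{proof}
The Euler characteristic of the complement is $-5$ for a smooth surface, $2$ for the nodal cone and $3$ for a cone over a smooth cubic. For the other types we use the table below, in which exponents indicate repeated multiplicities.

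The first column comes from \eqref{euler}. The third lists the positive genera of the components of $\tilde\Gamma$. It is obtained from the fact that a connected cyclic triple cover of $\PP^1$ with $r$ branch points has genus $r-2$. The last column comes from Lemmas~\ref{H2} and~\ref{derksen}, and is left blank where it is not needed.

\begin{center}
\begin{tabular}{r|l|c|c}
$\chi(\PP^3_f)$&type&positive genera&$H_2(X_f)$\\\hline
$-4$&$[1^6]$&$4$&\\\hline
$-3$&$[2,1^4]$&$3$&\\
&$A_2$&$1,1$&\\\hline
$-2$&$[2^2,1^2]$&$2$&\\
&$[3,1^3]$&$1$&\\
&$A_3$&$1,1$&\\\hline
$-1$&$[3,2,1]$&none&\\
&$[2^3]$&$1$&$\Z/2$\\
&$2A_2$&$1$&rank $\ge2$\\
&$[4,1,1]$, $A_4$, $D_4$&$1$&$0$\\\hline
$0$&$A_5$&$1$&\\
&$[4,2]$&none&$\Z/2$\\
&$[3,3]$&none&$\Z^2$\\
&$[5,1]$, (II)&none&$0$\\\hline
$1$&$[6]$&none&$\Z^2\oplus\Z/2$\\
&$3A_2$&none&rank $\ge4$\\
&(I)&none&$\Z^2$
\end{tabular}
\end{center}

By Lemmas~\ref{lift} and~\ref{hodge}, different rows give non-isomorphic complements. Lemma~\ref{derksen} separates $D_4$ from $[4,1,1]$ and $A_4$.

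The surfaces of types $[4,1,1]$ and $[5,1]$ have singularities $A_1+A_3$ and $A_1+A_4$, so their forms are deep by Proposition~\ref{deep}. The form of type $A_4$ and the form $x^2y+z^2w$ are not deep. The two forms in (II) have isomorphic complements, by the second case of Proposition~\ref{cubics}. Indeed, the substitution $z\mapsto z-\frac32x$, $w\mapsto w+x$ turns $x^2y+c+xq$ into $z^2w+5xw^2$ modulo $x^2$, and it remains to adjust $y$ and rescale $x$. Lemma~\ref{deepinv} now separates the last two pairs of types.
\end{proof}

\subsection{Surfaces of the same type}\label{same}

\begin{proposition}\label{torelli}
Suppose that $f$ and $g$ have the same type, different from {\rm(I)} and {\rm(II)}, and that $\PP^3_f\simeq\PP^3_g$. Then $V(f)$ and $V(g)$ are projectively equivalent.
\end{proposition}
\begin{proof}
There is only one surface of type $3A_2$, $A_4$, $A_5$ or $[m_1,\dots,m_r]$ with $r\le3$, and only one nodal cone. For cones over smooth cubics, the statement is part of the theorem on surfaces in $\PP^3$ in \cite{BPV}. We treat the remaining types, marking the objects attached to $g$ with a prime.

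\emph{Smooth surfaces.} Let $T\subseteq\PP^4$ be the smooth cubic threefold $f=x_4^3$, so that $X_f=T\setminus V(f)$. As $H^3(V(f))=0$, the map $H^3_c(X_f)\to H^3(T)$ is onto. Its kernel is the radical of the cup product. So the polarised integral Hodge structure $H^3(T)$, with its $\sigma$-action, is an invariant. By the injectivity of the period map \cite[Theorem~2.20]{ACT}, these data determine $V(f)$ up to projective equivalence.

\emph{Types $[1^6]$, $[2,1^4]$, $[2^2,1^2]$.} Here $\tilde\Gamma$ is connected of genus at least $2$. By Lemma~\ref{hodge} and Torelli's theorem, the isomorphism of Jacobians comes, up to sign, from an isomorphism $\tilde\Gamma\to\tilde\Gamma'$. This isomorphism commutes with $\sigma$, since automorphisms of such a curve act faithfully on its Jacobian. The induced automorphism of $\PP^1$ matches the branch points and their local monodromies. These give the roots of $b$ and their multiplicities modulo $3$, and hence the divisor of $b$.

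\emph{Types $[3,1^3]$, $A_2$, $2A_2$.} Each elliptic component $E$ of $\tilde\Gamma$ is a triple cover of $\PP^1$ with three branch points. It carries a distinguished free orbit $\{\tau,\sigma\tau,\sigma^2\tau\}$, lying over the triple root of $b$ or over the point $x=z=0$. By Lemma~\ref{forms}, it suffices to recover each $E$ with its $\sigma$-action and this orbit.

Let $\mathcal D$ be the group of divisors on $\tilde\Gamma$ that have degree zero on each component, are supported at the points at infinity and over the nodes of $\Gamma$, and have opposite coefficients on the two branches of each node. The dual of $H^1_c(\Gamma)$ is an extension of $\mathcal D$ by $H_1(\tilde\Gamma)$, whose class is the Abel--Jacobi map $\mathcal D\to J(\tilde\Gamma)$; see \cite[\S10.3]{De} and \cite{Ca}. The dual of $L$ is the preimage of $\mathcal D^-$. By Lemma~\ref{hodge}, the map $\mathcal D^-\to J(\tilde\Gamma)$ is therefore an invariant.

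A divisor in $\mathcal D^-$ has no $\sigma$-fixed point in its support. It is determined by its restriction to the distinguished orbit of any one $E$, and this restriction is an arbitrary divisor of degree zero. So $\mathcal D^-$ is free of rank one over $\Z[\zeta]$. Its generators restrict on each $E$ to $\pm\sigma^k(\tau-\sigma\tau)$.

Choose $\sigma$-fixed origins on the elliptic components. After matching the components, and composing with suitable maps $\pm\sigma^k$, we obtain equivariant group isomorphisms $\phi\colon E\to E'$ with $(1-\sigma)\phi(\tau)=(1-\sigma)\tau'$. Then $\tau'-\phi(\tau)$ is fixed by $\sigma$. Composing $\phi$ with the translation by this point gives an equivariant isomorphism that sends $\tau$ to $\tau'$.

\emph{Type $A_3$.} The curve $\Gamma$ is the disjoint union of
\[
\Gamma_1\colon x(w^2+x^2)=1\qquad\text{and}\qquad\Gamma_2\colon z(w^2+\lambda z^2)=1.
\]
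All points at infinity are fixed by $\sigma$, so $L$ is pure. By Lemma~\ref{hodge}, the decomposition $H_3(X)^-\simeq H_1(\Gamma_1)^-\oplus H_1(\Gamma_2)^-$ is an invariant, up to order. Each summand is free of rank one over $\Z[\zeta]$.

Apply \eqref{stokes} to $\eta=\pm w\,\frac{dx}x\wedge\frac{dz}z$. Up to sign, its residues are $w\,dx/x$ on $\Gamma_1$ and $w\,dz/z$ on $\Gamma_2$. With $s=w/x$, the first differs from $-(1+s^2)^{-1/3}ds$ by an exact form. By Lemma~\ref{nonexact} it is not exact. It is an eigenform of $\sigma$ with non-trivial eigenvalue, so the periods of $\omega_f$ on the first summand form a lattice $\Pi=\Z[\zeta]\pi_0$ with $\pi_0\ne0$. This lattice does not depend on $\lambda$.

Choose $\rho$ with $\rho^6=\lambda$. The isomorphism $\Gamma_1\to\Gamma_2$, $(x,w)\mapsto(\rho^{-2}x,\rho w)$, shows that the periods on the second summand form $\rho\Pi$. By Lemma~\ref{lift}, the unordered pair $\{\Pi,\rho\Pi\}$ is an invariant up to a common scalar. The units of $\Z[\zeta]$ are the sixth roots of unity, so $\lambda'=\lambda^{\pm1}$.

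\emph{Type $D_4$.} Take $\eta=\pm dz\wedge dw/x$. On $X$ we have
\[
3z^2dz+3w^2dw+\epsilon zw\,dx\equiv0\pmod x.
\]
So $\eta$ is logarithmic, with residue $\pm\epsilon z\,dz/(3w)$ on the curve $\Gamma\colon z^3+w^3=1$. By Lemma~\ref{nonexact}, $z\,dz/w$ is not exact. The map $H_3(X)\to H_1(\Gamma)$ is onto, as $H_2(W)=0$. By \eqref{stokes}, all periods of $\omega_f$ vanish if and only if $\epsilon=0$. Hence $\epsilon'=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The three forms in (I) have isomorphic complements by Proposition~\ref{cone}, applied to $c=z^3$. The two forms in (II) do too, by Proposition~\ref{cubics} and the substitution in the proof of Proposition~\ref{type}. Both constructions are defined over $\Q$.

Over $\C$, the converse follows from Propositions~\ref{type} and~\ref{torelli}. In general, two cubic surfaces and an isomorphism of their complements are defined over a countable algebraically closed subfield of $\kk$, which embeds in $\C$. Irreducibility and projective equivalence are unaffected by extensions of algebraically closed fields, so the converse holds over $\kk$. Finally, each of the two lists contains exactly one normal surface.
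\end{proof}

\end{document}
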